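\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sB}{\mathscr{B}}
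\newcommand{\rH}{\mathrm{H}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Pro-$p$ Iwahori invariants for covers of split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wt G$ be a central extension, of finite degree prime to $p$, of a split reductive group over a local field $F$ of residue characteristic $p$. We determine when taking pro-$p$ Iwahori invariants is an equivalence from the genuine mod-$p$ representations generated by these invariants to the modules over the pro-$p$ Iwahori Hecke algebra. Apart from tori, this happens exactly when $F=\bQ_p$ and the root system is a product of copies of $A_1$. In particular, Witthaus's bijection for the double cover of $\GL_2(\bQ_p)$ comes from an equivalence of categories, and the same is true in every degree. As an application, we classify the irreducible genuine mod-$p$ representations of the metaplectic covers of $\GL_2(\bQ_p)$ and $\SL_2(\bQ_p)$.
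\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modular forms of half-integral weight, and the more general forms of Kazhdan and Patterson \cite{KP}, live on finite central extensions of adelic groups. A $p$-adic theory of such forms needs, as local input, the mod-$p$ representations of covers of $p$-adic groups. Every non-zero representation of this kind has a non-zero vector fixed by a pro-$p$ Iwahori subgroup $I_1$, and one would like to know how much of the representation is remembered by the Hecke module of $I_1$-invariants.

For $\GL_2(\bQ_p)$ the answer is well known. Building on Barthel--Livn\'e \cite{BL} and Breuil \cite{Br}, Vign\'eras \cite{Vi} matched irreducible representations with simple Hecke modules. Ollivier \cite{Ol} then proved, with the central element $p$ acting trivially, that all Hecke modules correspond to all representations generated by their invariants. For $\SL_2(\bQ_p)$ see Kozio\l{} \cite{Ko1} and Ollivier--Schneider \cite{OSc}. Grosse-Kl\"onne \cite{GK1} studied both groups through coefficient systems, allowing torsion coefficients.

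Less is known for covering groups. Peskin \cite{Pe} classified the irreducible admissible genuine representations of the double cover of $\SL_2$, leaving the supersingular ones undetermined. Witthaus \cite{Wi} treated the double cover of $\GL_2(\bQ_p)$ for odd $p$. By computing the simple Hecke modules and treating them one at a time, he showed that they correspond bijectively to the irreducible genuine representations.

There are also negative results, all for linear groups. Counterexamples to the equivalence for $\GL_2(F)$ and $\SL_2(F)$ with $F\neq\bQ_p$ appear in \cite{Ol,OSc}. Recently Kozio\l{} \cite{Ko3} disproved it for all split groups other than tori, provided that the residue field $\bF_q$ of $F$ satisfies $q>p>3$, or that $q=p>7$ and $F\neq\bQ_p$. Over $\bQ_p$, Ollivier and S\'echerre \cite{OSe} found that the universal module of $\GL_3$ is not flat for odd $p$, which rules out an equivalence; see also \cite{FLLMR} for non-admissibility results for $\GL_n$.

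In this paper we settle the question of equivalence for all split groups, all local fields, all primes and all covers of degree prime to $p$.

\subsection{Results}
Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $G$ be the group of $F$-points of a split connected reductive group with root system $\Phi$. Let
\[
1\to\mu\to\wt G\to G\to 1
\]
be a topological central extension by a finite group $\mu$ of order prime to $p$. We allow $\mu=1$. Let $R\neq0$ be a commutative ring in which $p$ is nilpotent, and fix a character $\iota\colon\mu\to R^\times$. A smooth $R$-representation is \emph{genuine} if $\mu$ acts on it through $\iota$. The group $I_1$ lifts uniquely to $\wt G$, and we put
\[
\bX=\cInd_{I_1\times\mu}^{\wt G}(\mathbf 1\boxtimes\iota),\qquad \cH=\End_{\wt G}(\bX).
\]
Writing $\Mod_\cH$ for the category of right $\cH$-modules and $\Mod^{I_1}_{\wt G,\iota}(R)$ for that of genuine representations generated by their $I_1$-invariants, we have the adjoint pair
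\[
\cT=(-)\otimes_\cH\bX\colon\ \Mod_\cH\rightleftarrows\Mod^{I_1}_{\wt G,\iota}(R)\ \colon(-)^{I_1}=\cI .
\]

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The functors $\cT$ and $\cI$ are quasi-inverse equivalences.
\item[(b)] Either $\Phi$ is empty, or $F=\bQ_p$ and all irreducible components of $\Phi$ are of type $A_1$.
\end{enumerate}
If they hold, then $\cT$ is exact, $\Mod^{I_1}_{\wt G,\iota}(R)$ is stable under taking subquotients, and $(\cT,\cI)$ induces a bijection between the isomorphism classes of simple $\cH$-modules and those of irreducible genuine representations.
\end{thm}

This combines Proposition \ref{criterion} with Theorems \ref{positive} and \ref{negative}. For the double cover of $\GL_2(\bQ_p)$ and $R$ an algebraically closed field, the last assertion is \cite[Theorem 1.1]{Wi}. No central character is fixed, and the proof uses no classification of simple modules. Even for $\mu=1$, the implication from (a) to (b) adds to the results quoted above the small primes and the general group of higher rank over $\bQ_p$.

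In the remaining statements $R=k$ is an algebraically closed field. In semisimple rank one, the bijection alone already characterizes $\bQ_p$.

\begin{thm}\label{rankone}
Suppose that $\Phi$ is of type $A_1$. The pair $(\cT,\cI)$ induces a bijection between simple modules and irreducible genuine representations if and only if $F=\bQ_p$. If $F\neq\bQ_p$, then $\cT(M)$ is non-admissible for every simple supersingular module $M$.
\end{thm}

Over $\bQ_p$ we obtain a classification. The simple supersingular modules $M(\xi,\theta)$ are defined in Section \ref{irred}. Here $\xi$ is a compatible pair of weights at the two ends of an edge of the tree, and $\theta$ is a finite dimensional irreducible representation of the stabilizer of $\xi$.

\begin{thm}\label{class}
Suppose that $F=\bQ_p$ and that $\Phi$ is of type $A_1$.
\begin{enumerate}
\item[(i)] A genuine representation has finite length if and only if it is finitely generated and admissible.
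\item[(ii)] Assume that the pullback of $\wt G$ to $\SL_2(\bQ_p)$ has no genuine character. The irreducible genuine representations are, without repetition:
\begin{enumerate}
\item[(a)] the principal series $\Ind_{\wt B}^{\wt G}(\rho)$, for $\rho$ an irreducible genuine representation of the covering torus $\wt T$;
\item[(b)] the supersingular representations $\cT(M(\xi,\theta))$, for $(\xi,\theta)$ taken up to conjugacy.
\end{enumerate}
\item[(iii)] If moreover $G=\SL_2(\bQ_p)$, there are exactly $p+1$ representations in {\rm(b)}.
\end{enumerate}
\end{thm}

The assumption in (ii) holds for the Kazhdan--Patterson covers of $\GL_2(\bQ_p)$ of any degree $n>1$ dividing $p-1$, and for their restrictions to $\SL_2(\bQ_p)$, when $\iota$ is injective. Thus Theorem \ref{class} extends the classification of \cite{Wi} to all degrees and completes that of \cite{Pe} over $\bQ_p$.

In higher rank we disprove the equivalence, but we do not decide in general whether the weaker bijection between simple objects can hold. It fails for $\SL_3(\bQ_2)$, where $\cT$ sends a simple module to zero (Proposition \ref{vanish}).

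Let us say where the arguments come from. We realize $\cT(M)$ on the tree as in \cite{Pa1} and cut the tree along an edge, as is done for supersingular representations in \cite{Pa3,Wi}. The computation of the $\bZ_p$-invariants of a half-tree (Proposition \ref{half}) is a variant of an argument of Grosse-Kl\"onne \cite{GK1,GK2}. The passage from half-trees to the whole tree (Proposition \ref{descent}) uses only Hecke operators and a notion of depth, and this is why the cover plays no role. The operator $\Theta$ below is used in the manner of \cite{Pa2,Hu}. In higher rank the obstruction is a class in $\rH^1(I_1,-)$; it was suggested by Kozio\l's computation \cite{Ko2} of $\rH^1(I_1,k)$ as a Hecke module.

\subsection{Conventions and notations}
We write $\cO$, $\varpi$ and $\bF_q$ for the ring of integers, a uniformizer and the residue field of $F$. The letter $k$ denotes an algebraically closed field of characteristic $p$ with a fixed embedding $\bF_q\subset k$. All representations are smooth, and cohomology is continuous. A tilde denotes the preimage in $\wt G$.

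Since $p$ is nilpotent in $R$, a non-zero $R$-representation of a pro-$p$ group has a non-zero invariant vector. Hence a map of such representations is injective once it is injective on invariants. We use this without comment.

\section{The covering groups}

\subsection{Splittings}
Fix a split maximal torus $T\subset G$ and a chamber $C$ of its apartment in the reduced building. Let $I\supset I_1$ be the corresponding Iwahori and pro-$p$ Iwahori subgroups, and put $T_1=T\cap I_1$. Let $\Delta$ be the set of simple affine roots defining $C$. An affine root $a$ gives a compact root subgroup $U_a\cong\cO$, in which $U_{a+j}$ corresponds to $\varpi^j\cO$.

By the Schur--Zassenhaus theorem, a pro-$p$ subgroup of $G$ lifts uniquely to $\wt G$. So does a root subgroup, being an increasing union of pro-$p$ groups. We identify these groups with their lifts. By uniqueness, this is compatible with inclusions and with conjugation.

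Let $\Omega\subset\wt G$ be the stabilizer of $C$; it normalizes $I_1$. The groups $\wt T/T_1$ and $\Omega/I_1$ are finitely generated and have abelian subgroups of finite index. Their irreducible $k$-representations are therefore finite dimensional.

Let $\Psi$ be an irreducible component of $\Phi$, and let $\Delta_\Psi\subset\Delta$ be the corresponding subset. The split simply connected group with root system $\Psi$ maps to $G$. Let $S_\Psi\subset\wt G$ be the preimage of the image of its $F$-points, and put $G_\Psi=I_1S_\Psi$. Then $S_\Psi$ is closed and normal, $G_\Psi$ is open, and
\begin{equation}\label{product}
\wt G=\Big(\prod_\Psi S_\Psi\Big)\Omega .
\end{equation}
For $\Psi\ne\Psi'$ the groups $S_\Psi$ and $S_{\Psi'}$ commute. Indeed, the commutator is a bimultiplicative $\mu$-valued map on the perfect groups $S_\Psi/\mu$ and $S_{\Psi'}/\mu$.

\subsection{Parahoric subgroups}\label{parahoric}
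Let $\sG$ be $S_\Psi$ or $G_\Psi$. It acts on the building of $\Psi$, preserving types and transitively on chambers. The stabilizer of $C$ is
\[
\sB=\sG\cap\wt I=J\rtimes H,\qquad J=\sG\cap I_1,
\]
where $H\subset\wt T$ is finite of order prime to $p$. If $K\subset\sG$ is the stabilizer of a face of $C$, we write $K^+$ for its largest normal pro-$p$ subgroup. For $a\in\Delta_\Psi$, let $P_a$ be the stabilizer of the panel of $C$ on which $a$ vanishes. Then $J/P_a^+=U_a/U_{a+1}\cong\bF_q$.

\begin{lem}
The homomorphism $\SL_2(\bF_q)\to P_a/\mu P_a^+$ attached to $a$ has a unique lift $\varphi_a\colon\SL_2(\bF_q)\to P_a/P_a^+$. The group $H$ is abelian. It is generated by $\mu$ and the elements $h_a(x)=\varphi_a(\operatorname{diag}(x,x^{-1}))$, for $a\in\Delta_\Psi$ and $x\in\bF_q^\times$.
\end{lem}

\begin{proof}
The group $\SL_2(\bF_q)$ is generated by elements of order $p$, and its Sylow subgroups at other primes are cyclic or generalized quaternion. So its abelianization and its Schur multiplier are $p$-groups, which gives the unique lift. By uniqueness, $\varphi_a$ turns conjugation by an element of $H$ into conjugation by a diagonal matrix. Hence $h_a(x)$ is central in $H$. Finally, the simple coroots generate the torus of a simply connected group.
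\end{proof}

Fix $n_a\in P_a$ normalizing $\wt T$ and lifting $\varphi_a\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On the $J$-invariants of any representation we have the operators
\[
\tau_a=\sum_{u\in U_a/U_{a+1}}un_a,\qquad c_a=\sum_{x\in\bF_q^\times}h_a(x),\qquad \tau_a^*=\tau_a-c_a .
\]

\subsection{Weights}
The groups $K/K^+$ are finite groups with a split $BN$-pair of characteristic $p$. We recall their irreducible representations from \cite{CL} and \cite[Chapter 6]{CE}.

\begin{prop}\label{weights}
Let $K\subset\sG$ be the stabilizer of a face of $C$.
\begin{enumerate}
\item[(i)] If $\sigma$ is an irreducible $k$-representation of $K$, then $\sigma^J$ is a line. Record the character $\chi$ of $H$ on this line and the eigenvalues $\epsilon_a$ of the $\tau_a$ with $P_a\subset K$. This is a bijection from isomorphism classes onto the tuples $(\chi,(\epsilon_a))$ with $\epsilon_a\in\{0,-1\}$ and with $\epsilon_a=0$ whenever $\chi\circ h_a\neq1$.
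\item[(ii)] If $K=P_a$, then $\sigma\circ\varphi_a$ is the tensor product of the $j$-th Frobenius twists of $\Sym^{r_j}(k^2)$, for a unique integer $0\le r\le q-1$ with $p$-adic digits $r_j$. We call $r$ the \emph{parameter} of $\sigma$. One has $\chi(h_a(x))=x^r$, and $\epsilon_a=-1$ exactly when $r=q-1$.
\item[(iii)] If $\chi(h_a(x))=x^r$ with $0\le r<q-1$, then the image under $\tau_a$ of the canonical generator of $\cInd_\sB^{P_a}(\chi)$ generates an irreducible subrepresentation with parameter $q-1-r$.
\end{enumerate}
\end{prop}

\section{The pro-$p$ Iwahori Hecke algebra}

For a closed subgroup $\sG\subset\wt G$ containing $\mu$, put $J=\sG\cap I_1$ and define $\bX_\sG$, $\cH_\sG$ and $\cT_\sG$ as in the introduction. If $\pi$ is genuine, then $\cH_\sG$ acts on $\pi^J$ by the $R$-linear combinations of the operators $v\mapsto\sum_{h\in JgJ/J}hv$, for $g\in\sG$. For $g\in\Omega$ this operator is $g$, and for $g=n_a$ it is $\tau_a$. We write these operators on the left.

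For $\sG=S_\Psi$ or $G_\Psi$, the algebra $\cH_\sG$ is generated by $H$ and the $\tau_a$ with $a\in\Delta_\Psi$. As for linear groups, this follows from the Bruhat decomposition, because the operator attached to a reduced word is the product of those attached to its letters. Likewise $\cH_{P_a}$ is generated by $H$ and $\tau_a$.

\subsection{A criterion for equivalence}

\begin{definition}
The group $\sG$ has \emph{property {\rm(E)}} if, whenever a genuine representation $\pi$ of $\sG$ is generated by an $\cH_\sG$-submodule $M\subset\pi^J$, one has $M=\pi^J$.
\end{definition}

Equivalently, every surjection $\pi\to\pi'$ of genuine representations, with $\pi$ generated by $\pi^J$, is surjective on $J$-invariants. For one direction apply (E) to the image of $\pi^J$. For the other, use the surjection from a direct sum of copies of $\bX_\sG$ given by the elements of $M$.

\begin{prop}\label{criterion}
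The functors $\cT$ and $\cI$ are quasi-inverse equivalences if and only if $\wt G$ has property {\rm(E)}. In this case the remaining assertions of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
Assume (E), and write a module as $M=L/N$ with $L$ free. Then $\cI\cT(L)=L$, and $\cT(M)$ is the quotient of $\cT(L)$ by the subrepresentation generated by $N$. By (E), the invariants of this subrepresentation are $N$. So $M$ embeds into $\cT(M)$, and (E) gives $M=\cI\cT(M)$. If $\pi$ is generated by $\pi^{I_1}$, then $\cT\cI(\pi)\to\pi$ is surjective and bijective on invariants, hence bijective.

Conversely, suppose that $M=\cI\cT(M)$ for all $M$. If $M\subset\pi^{I_1}$ generates $\pi$, then $\cT(M)\to\pi$ is surjective and injective on invariants. It is thus an isomorphism, and $\pi^{I_1}=M$.

Assume (E) again. For $M'\subset M$, the map $\cT(M')\to\cT(M)$ is injective on invariants, so $\cT$ is exact. Let $\pi$ be generated by its invariants, let $\pi'\subset\pi$, and let $\pi''$ be generated by $\pi'^{I_1}$. An invariant vector of $\pi'/\pi''$ lifts to $\pi^{I_1}\cap\pi'\subset\pi''$, so $\pi'=\pi''$. Thus $\cI$ identifies subrepresentations with submodules. Since an irreducible representation is generated by its invariants, the bijection follows.
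\end{proof}

\begin{lem}\label{inherit}
If $\wt G$ has property {\rm(E)} over $R$, then so does every open subgroup $\sG\supset I_1\mu$, over every commutative $R$-algebra.
\end{lem}

\begin{proof}
We use the second form of (E), which clearly passes to $R$-algebras. The functor $\cInd_\sG^{\wt G}$ preserves surjections and the property of being generated by $I_1$-invariants. As a representation of $I_1$, any $\pi$ is functorially a direct summand of $\cInd_\sG^{\wt G}(\pi)$.
\end{proof}

\subsection{Minimal parahoric subgroups}
Let $P_a$ be as in Section \ref{parahoric}. Let $M$ be an $\cH_{P_a}$-module, and put $V_a=\cT_{P_a}(M)$. The group $P_a^+$ acts trivially on $V_a$. Denote by $\mathfrak a$ the augmentation ideal of $R[U_a/U_{a+1}]$.

\begin{lem}\label{finite}
\begin{enumerate}
\item[(i)] The map $M\to V_a$ is injective, and $V_a=n_aM\oplus\mathfrak aV_a$.
\item[(ii)] If $q=p$, then $V_a^{U_a}=M$.
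\item[(iii)] For $m\in M$ one has $n_a^2m\equiv n_a\tau_a^*m$ modulo $\mathfrak aV_a$. If $R=k$, then $\tau_a^2=c_a\tau_a$ and $(\tau_a^*)^2=-c_a\tau_a^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u(x)\in U_a/U_{a+1}$ correspond to $x\in\bF_q$. For $x\neq0$, a matrix computation gives $n_au(x)n_a\in U_an_ah_a(-x)U_a$ modulo $P_a^+$. So for every $J$-invariant vector $m$,
\begin{equation}\label{ntau}
n_a\tau_am=n_a^2m+\sum_{x\neq0}u_xn_ah_a(x)m\qquad\text{with certain }u_x\in U_a .
\end{equation}
This proves the congruence in (iii). Summing over $U_a/U_{a+1}$ gives $\tau_a^2=qn_a^2+\tau_ac_a$. As $c_a$ commutes with $\tau_a$, the rest of (iii) follows.

Put $X=\bX_{P_a}$, with generator $\mathbf 1$, and let $h$ run over representatives of $H/\mu$. The invariants $X^J=\cH_{P_a}\mathbf 1$ have the $R$-basis $h\mathbf 1$, $\tau_ah\mathbf 1$. The coinvariants $X/\mathfrak aX$ have the basis $h\mathbf 1$, $n_ah\mathbf 1$. By \eqref{ntau}, the map $n_a\colon X^J\to X/\mathfrak aX$ is block triangular with invertible diagonal blocks. Hence $X=n_aX^J\oplus\mathfrak aX$ as left $\cH_{P_a}$-modules. Tensoring with $M$ gives (i).

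If $q=p$, let $\gamma$ generate $U_a/U_{a+1}$. The $\cH_{P_a}$-linear endomorphism $\gamma-1$ of $X$ has kernel $X^J$ and image $\mathfrak aX$, and we have just seen that both are direct summands. Therefore its kernel on $M\otimes X$ is $M\otimes X^J=M$.
\end{proof}

\section{Genuine representation theory}

\subsection{Representations on the tree}\label{tree}
Let $\Psi$ be a component of type $A_1$, and let $\sG$ be $S_\Psi$ or $G_\Psi$. The field $F$ is arbitrary for now. Write $\Delta_\Psi=\{a_0,a_1\}$, so that $a_0+a_1=1$. We index $P$, $U$, $n$, $h$, $c$ and $\tau$ by $i\in\{0,1\}$ in place of $a_i$. The building of $\Psi$ is a tree, and $C$ gives an edge with endpoints $x_0,x_1$, where $P_i$ fixes $x_i$. Let $e_i$ be this edge, oriented towards $x_i$.

For an oriented edge $f$, let $\bar f$ be its reverse. We say that $f'$ \emph{continues} $f$ if it starts at the endpoint of $f$ and $f'\neq\bar f$. The edges continuing $e_0$ are the $un_0e_1$ with $u\in U_0/U_{a_0+1}$. Note that $n_0U_1n_0^{-1}=U_{a_0+1}$.

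Let $M$ be a module over both $\cH_{P_0}$ and $\cH_{P_1}$, with the same $R[H]$-module structure. Put $V_i=\cT_{P_i}(M)$, and define $V$ by the exact sequence
\begin{equation}\label{presentation}
\cInd_\sB^\sG(M)\to\cInd_{P_0}^\sG(V_0)\oplus\cInd_{P_1}^\sG(V_1)\to V\to0,
\end{equation}
where the first map is induced by $m\mapsto(m,-m)$. Thus $V$ is the amalgam of modules $V_x=gV_i$, for the vertices $x=gx_i$, along modules $M_f=gM$, for the edges $f=ge_i$.

The gluing maps are injective by Lemma \ref{finite}(i). Starting from any edge, one can build $V$ by attaching one vertex at a time, and each step is a pushout of two injections. So all $V_x$ and $M_f$ embed into $V$. Moreover, if $V(f)$ denotes the sum of the $V_y$ over the half-tree into which $f$ points, then
\begin{equation}\label{split}
V/M_f=V(f)/M_f\oplus V(\bar f)/M_f,\qquad V/V_x=\bigoplus_{f\text{ starting at }x}V(f)/M_f .
\end{equation}
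The submodule $M\subset V^J$ is stable under $H$, $\tau_0$ and $\tau_1$, so it is an $\cH_\sG$-module. By Frobenius reciprocity, $\Hom_\sG(V,\pi)=\Hom_{\cH_\sG}(M,\pi^J)$ for all genuine $\pi$. In other words, $V=\cT_\sG(M)$.

\begin{definition}
The \emph{depth} $d(v,f)$ of $v\in V$ along $f$ is the least $d\ge0$ such that $v\in V(\bar f)+\sum_yV_y$, where $y$ runs over the vertices at distance at most $d$ from the origin of $f$. We put $d_i(v)=d(v,e_i)$.
\end{definition}

We have $d(gv,gf)=d(v,f)$. The depth of a sum is at most the largest depth of a summand, with equality if that depth occurs only once. By \eqref{split},
\begin{equation}\label{depth}
\max_{f'\text{ continuing }f}d(v,f')=\max(d(v,f)-1,0).
\end{equation}
Furthermore, $v\in V(e_0)$ if and only if $d_1(v)=0$, and $v\in M$ if and only if $d_0(v)=d_1(v)=0$.

\begin{prop}\label{descent}
Suppose that $V^J\neq M$. Then $V(e_i)^J\neq M$ for some $i$, and the function $\max(d_0,d_1)$ is unbounded on $V^J$.
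\end{prop}

\begin{proof}
Let $v\in V^J\setminus M$. By symmetry we may assume $d_1(v)\ge d_0(v)$, so that $d_1(v)\geq1$. Put $d'=\max(d_0(v)-1,0)$, so that $d'<d_1(v)$. We claim that
\[
d_0(\tau_0v)=d_1(v)+1,\qquad d_1(\tau_0v)\le d'.
\]
The edges starting at $x_0$ are $e_1$ and those continuing $e_0$. Along the latter, $v$ has depth at most $d'$ by \eqref{depth}. Now $\tau_0v=\sum_gg v$, where $g$ runs over $q$ elements $un_0$ of $P_0$, and $d(gv,f)=d(v,g^{-1}f)$.

If $f$ continues $e_0$, then $g^{-1}f=e_1$ for exactly one $g$. Hence $d(\tau_0v,f)=d_1(v)$, and \eqref{depth} gives the first formula. If $f=e_1$, then $g^{-1}f\neq e_1$ for all $g$, which gives the second.

We may therefore apply $\tau_0,\tau_1,\tau_0,\dots$ in turn. At each step the larger of the two depths increases by one, while the smaller one decreases unless it is already zero. This proves both assertions.
\end{proof}

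\subsection{The equivalence over $\bQ_p$}

\begin{prop}\label{half}
If $F=\bQ_p$, then $V(e_i)^{U_i}=M$ for $i=0,1$.
\end{prop}

\begin{proof}
We show that $v\in V(e_i)^{U_i}$ lies in $M$ by induction on $d_i(v)$, for both values of $i$ at once. By symmetry take $i=0$. If $d_0(v)\le1$, then $v\in V_0$, and Lemma \ref{finite}(ii) applies.

Let $d_0(v)\geq2$. Choose a topological generator $\gamma$ of $U_0\cong\bZ_p$, and put $f=n_0e_1$. The edges continuing $e_0$ are the $\gamma^jf$ with $0\le j<p$. Since $v$ is fixed by $\gamma$, \eqref{split} allows us to write
\[
v=v_0+\sum_{j=0}^{p-1}\gamma^jw,\qquad v_0\in V_0,\quad w\in V(f),\quad d(w,f)<d_0(v).
\]
The equation $\gamma v=v$ now reads $(\gamma^p-1)w=-(\gamma-1)v_0$. The left side lies in $V(f)$ and the right side in $V_0$, so both lie in $M_f=n_0M$. But $n_0M\cap\mathfrak aV_0=0$ by Lemma \ref{finite}(i). Hence $\gamma^p$ fixes $w$.

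As $\gamma^p$ topologically generates $n_0U_1n_0^{-1}$, we get $n_0^{-1}w\in V(e_1)^{U_1}$. By induction $w\in n_0M\subset V_0$. Thus $v\in V_0$, and we conclude as before.
\end{proof}

\begin{thm}\label{positive}
If condition {\rm(b)} of Theorem \ref{main} holds, then $\wt G$ has property {\rm(E)}.
\end{thm}

\begin{proof}
Let $S_1,\dots,S_r$ be the groups $S_\Psi$, with $r=0$ if $\Phi$ is empty, and put $J_j=S_j\cap I_1$. By Propositions \ref{descent} and \ref{half}, we have $\cT_{S_j}(N)^{J_j}=N$ for every $\cH_{S_j}$-module $N$. As in the proof of Proposition \ref{criterion}, it follows that $S_j$ has property (E).

Let $\pi$ be generated by an $\cH$-submodule $M\subset\pi^{I_1}$, and let $M^{(j)}$ be the span of $S_{j+1}\cdots S_rM$. Then $M^{(r)}=M$. Since $M$ is $\Omega$-stable, \eqref{product} gives $M^{(0)}=\pi$.

The generators of $\cH_{S_j}$ preserve $M$ and commute with $S_{j+1},\dots,S_r$. So $M^{(j)}$ is an $\cH_{S_j}$-submodule of $\pi^{J_j}$, and it generates $M^{(j-1)}$ under $S_j$. Property (E) for $S_j$ gives $(M^{(j-1)})^{J_j}=M^{(j)}$. Applying this for $j=1,\dots,r$ yields $\pi^{I_1}\subset M$.
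\end{proof}

\subsection{Irreducible representations}\label{irred}
Let $R=k$ and $\sG=G_\Psi$, with $\Psi$ of type $A_1$ and $F$ arbitrary. A \emph{pair of weights} $\xi=(\sigma_0,\sigma_1)$ consists of irreducible genuine representations $\sigma_i$ of $P_i$ such that $H$ acts on $\sigma_0^J$ and $\sigma_1^J$ by the same character $\chi$. By Section \ref{tree}, it defines a one-dimensional $\cH_\sG$-module $k_\xi$. By Proposition \ref{weights} and Lemma \ref{finite}(iii), every one-dimensional module arises in this way.

Let $r_i$ be the parameter of $\sigma_i$. We call $\xi$ \emph{supersingular} if $(r_0,r_1)$ is neither $(0,0)$ nor $(q-1,q-1)$. Such pairs exist: take any genuine $\chi$, and choose $(r_0,r_1)=(0,q-1)$ if both $\chi\circ h_i$ are trivial.

The element $t=n_0n_1$ lies in $\wt T$ and satisfies $tU_0t^{-1}=U_{a_0+2}$. The operator
\[
\Theta=\sum_{u\in U_0/U_{a_0+2}}ut
\]
acts on the $U_0$-invariants of any representation, and it equals $\tau_0\tau_1$ on the $J$-invariants. In particular, it kills $k_\xi$ if $\xi$ is supersingular.

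For the rest of this section let $\Phi=\Psi$. Then $\sG$ is normal in $\wt G=\sG\Omega$, and $\sG\cap\Omega=\sB$. The group $\Omega$ permutes the finitely many pairs $\xi$; let $\Omega_\xi$ denote the stabilizer of $\xi$. The next lemma is the usual Clifford theory; compare \cite{Ol2}.

\begin{lem}\label{clifford}
\begin{enumerate}
\item[(i)] For every $\cH$-module $M$ one has $\cT(M)|_\sG=\cT_\sG(M)$.
\item[(ii)] The simple $\cH$-modules containing $k_\xi$ correspond bijectively to the irreducible representations $\theta$ of $\Omega_\xi$ on which $\sB$ acts by $\chi$. The module $M(\xi,\theta)$ attached to $\theta$ is finite dimensional, and its restriction to $\cH_\sG$ is a direct sum of conjugates of $k_\xi$. Two such modules are isomorphic if and only if the pairs $(\xi,\theta)$ are conjugate under $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\cH$ is free over $\cH_\sG$ on the operators attached to representatives of $\Omega/\sB$. These are units normalizing $\cH_\sG$. Similarly $\bX=\cH\otimes_{\cH_\sG}\bX_\sG$, which gives (i).

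The module $k_\xi\otimes_{\cH_\sG}\cH$ is thus a direct sum of conjugates of $k_\xi$, and its $\xi$-isotypic part is $\cInd_\sB^{\Omega_\xi}(\chi)$. Taking the $\xi$-isotypic part identifies its quotient modules with the quotient representations of $\cInd_\sB^{\Omega_\xi}(\chi)$. The simple quotient attached to $\theta$ is $\Ind_{\Omega_\xi}^\Omega(\theta)$ as a representation of $\Omega$, and $\theta$ is finite dimensional. This gives (ii).
\end{proof}

A simple module is called \emph{supersingular} if it is some $M(\xi,\theta)$ with $\xi$ supersingular. Let $U=\bigcup_jU_{a_0+j}$ and $B=TU$.

\begin{lem}\label{jacquet}
Let $M\neq0$ be an $\cH_\sG$-module. If $V=\cT_\sG(M)$ has trivial coinvariants $V_U$, then $M$ contains some $k_\xi$.
\end{lem}

\begin{proof}
The apartment is a fundamental domain for $U$. Let $y_j$ be its vertex with $a_0(y_j)=-j$, and let $f_j$ join $y_j$ to $y_{j+1}$. The stabilizer of $y_j$ in $U$ is $U_{a_0+j}$, and it fixes $f_{j-1}$. By Lemma \ref{finite}(i), the coinvariants of $V_{y_j}$ under this group are identified with $M_{f_j}$. Taking coinvariants in \eqref{presentation} gives $V_U=\varinjlim_jM_{f_j}$. By Lemma \ref{finite}(iii), the transition maps are alternately translates of $\tau_0^*n_0^{-2}$ and $\tau_1^*n_1^{-2}$, where $n_i^2$ acts on $M$ through $H$.

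Let $m\in M$ be an eigenvector for $H$. Since $H=\mu\, h_i(\bF_q^\times)$, the operator $\tau_i^*$ sends each $H$-eigenspace into an $H$-eigenspace. As $V_U=0$, all sufficiently long alternating words in $\tau_0^*$ and $\tau_1^*$ kill $m$. Choose a longest word that does not, and let $m'$ be the resulting vector.

If the word is empty, both $\tau_i^*$ kill $m'$. Otherwise let $\tau_i^*$ be the last operator applied. Then $\tau_{1-i}^*m'=0$, and $\tau_i^*m'=-c_im'$ by Lemma \ref{finite}(iii). In either case $km'$ is a submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $\pi$ be irreducible. By Theorem \ref{positive}, $\pi=\cT(M)$ with $M=\pi^{I_1}$ simple. If $\pi_U=0$, then $M=M(\xi,\theta)$ by Lemmas \ref{clifford} and \ref{jacquet}. Suppose that $\pi_U\neq0$. Since $\wt B\backslash\wt G$ is compact, $\pi_U$ is finitely generated over $\wt T$, so it has an irreducible quotient $\rho$. The group $T_1$ acts trivially on $\rho$, so $\rho$ is finite dimensional. By Frobenius reciprocity $\pi$ embeds into $\Ind_{\wt B}^{\wt G}(\rho)$.

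(i) In both cases $\pi$ is admissible. Hence representations of finite length are admissible and finitely generated. Conversely, let $\pi$ be admissible and generated by a finite dimensional $I_1$-stable subspace $W\neq0$. The subrepresentation generated by $W^{I_1}$ has finite length by Proposition \ref{criterion}. The quotient is admissible because $k[[I_1]]$ is noetherian. We conclude by induction on $\dim W$.

(ii) If $\chi\circ h_0$ and $\chi\circ h_1$ were both trivial for some genuine $\chi$, then \eqref{presentation} with $r_0=r_1=0$ would give a genuine character of $\sG$. This is excluded, so every $\xi$ is supersingular, and $\Theta$ kills every $M(\xi,\theta)$.

Let $\Pi=\Ind_{\wt B}^{\wt G}(\rho)$. For $w\in\rho$, let $\psi_w\in\Pi^{I_1}$ be the function with support in $\wt Bn_0I_1=\wt Bn_0U_0$ and value $w$ at $n_0$. These functions generate $\Pi$, since the translates of $\wt Bn_0U_0$ form a basis of the topology of $\wt B\backslash\wt G$. Evaluating at $1$ and at $n_0$ gives $\Theta\psi_w=\psi_{w'}$ with $w'=\rho(n_0tn_0^{-1})w$. So $\Theta$ is bijective on the span of the $\psi_w$. It follows that no $\cT(M(\xi,\theta))$ is a quotient of $\Pi$.

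The functions supported in the big cell are spanned by $U$-translates of functions supported on the sets $\wt Bn_0U_{a_0+j}$ and invariant under $U_{a_0+j}$. Each of the latter is a sum of $p$ translates of a single function, and so vanishes in the coinvariants. Hence evaluation at $1$ gives $\Pi_U\cong\rho$.

A non-zero subrepresentation $\Pi'\subset\Pi$ surjects onto $\rho$, so $(\Pi/\Pi')_U=0$. If $\Pi'\ne\Pi$, an irreducible quotient of $\Pi/\Pi'$ has trivial coinvariants and is therefore some $\cT(M(\xi,\theta))$, a contradiction. Thus $\Pi$ is irreducible, determines $\rho$, and is not of type (b). Together with the first paragraph and Lemma \ref{clifford}, this proves (ii).

(iii) Here $\Omega=\sB$ and $H=\mu\times h_0(\bF_p^\times)$. The element $h_0(x)h_1(x)$ lies in $\mu$, so $\iota(h_0(x)h_1(x))=x^\delta$ for some $\delta\in\bZ/(p-1)$. By the first step of (ii), $\delta\neq0$. The supersingular representations therefore correspond to the pairs
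\[
(r_0,r_1)\in\{0,\dots,p-1\}^2\quad\text{with}\quad r_0+r_1\equiv\delta\pmod{p-1}.
\]
One value of $r_0$ admits two values of $r_1$, and each of the other $p-1$ values admits one.
\end{proof}

\section{Obstructions to an equivalence}

In this section $R=k$ and $\sG=G_\Psi$ for a component $\Psi$ of $\Phi$, so that $J=I_1$.

\subsection{Large residue fields}

\begin{lem}\label{bigq}
Suppose that $q\neq p$. Let $M$ be a one-dimensional $\cH_{P_a}$-module on which $H$ acts by a character $\chi$ with $\chi\circ h_a\neq1$. Then $\cT_{P_a}(M)^J\neq M$. Such modules exist, so $P_a$ does not have property {\rm(E)}.
\end{lem}

\begin{proof}
Write $q=p^\nu$ and $\chi(h_a(x))=x^r$ with $0<r<q-1$. The representation $V_a=\cT_{P_a}(M)$ is the quotient of $\cInd_\sB^{P_a}(\chi)$ by the subrepresentation in Proposition \ref{weights}(iii). If $V_a^J=M$, then $V_a$ is irreducible with parameter $r$. Comparing dimensions gives
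\[
q+1=\prod_{j}(r_j+1)+\prod_j(p-r_j).
\]
The right side is affine in each digit $r_j$. At the vertices of the cube $[0,p-1]^\nu$ its values are $p^i+p^{\nu-i}$, so among them the maximum $q+1$ is attained only at two opposite vertices. If it is attained at some point of the cube, it is attained at all vertices of the smallest face containing that point. As $\nu\ge2$, this forces $r\in\{0,q-1\}$, a contradiction.

For existence, twist a genuine character of $H$ by the gradient of $a$ if necessary. This multiplies $\chi\circ h_a$ by $x\mapsto x^2$, which is non-trivial since $q\geq4$. Then apply Proposition \ref{weights}(i).
\end{proof}

\subsection{Rank one}

\begin{prop}\label{notQp}
Suppose that $\Psi$ is of type $A_1$ and $F\neq\bQ_p$. If $\xi$ is supersingular, then $\cT_\sG(k_\xi)^J$ is infinite dimensional.
\end{prop}

\begin{proof}
We use the notation of Section \ref{tree} with $M=k_\xi=km$. By Proposition \ref{descent} it suffices to show that $V^J\neq M$. By Lemma \ref{bigq} we may assume that $q=p$ or that $\{r_0,r_1\}=\{0,q-1\}$. After renumbering, $r_0\neq q-1$ and $r_1\neq0$. Thus $\tau_0m=0$ and $V_1\neq M$. If $q\neq p$, then $r_0=0$, and Proposition \ref{weights}(iii) gives $V_0=M$. Write $U^j=U_{a_0+j}$.

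We first show that $W=V(e_0)^{U^0}$ is larger than $M$. The group $U^1$ acts on $n_0V_1$ through $U^1/U^2$. Choose $w\in n_0V_1\setminus n_0M$ fixed by $U^1$ modulo $n_0M$. Then $(u-1)w=\phi(u)n_0m$ for a homomorphism $\phi\colon U^1/U^2\to k$.

Let $\Sigma\subset U^0$ be a set of representatives for $U^0/U^1$, and put $v=\sum_{s\in\Sigma}sw$. By \eqref{split}, $v\notin M$. For $u\in U^0$ write $us=s'u_s$ with $s'\in\Sigma$ and $u_s\in U^1$. Then
\[
(u-1)v=\sum_{s\in\Sigma}\phi(u_s)\,s'n_0m .
\]
If $q=p$, then $p\in\varpi^2\cO$ because $F\neq\bQ_p$. So we can choose $\Sigma$ to map onto a subgroup of $U^0/U^2$. Then $\phi(u_s)$ does not depend on $s$, and the sum is a multiple of $\tau_0m=0$. If $q\neq p$, then $s'n_0m=n_0m$ for all $s$, and $\prod_su_s=u^q\in U^2$. The sum vanishes in this case too. Hence $v\in W\setminus M$.

The operator $\Theta$ acts on $W$, commutes with $T_1$ and kills $M$. It preserves $W\setminus M$. Indeed, for $v\in W$ the summands $utv$ of $\Theta v$ lie in the modules $V(ute_0)$, which belong to pairwise disjoint half-trees, so that $d(\Theta v,te_0)=d_0(v)$. Choose $v\in W\setminus M$ fixed by the pro-$p$ group $T_1$ modulo $M$. Then $v'=\Theta v$ is fixed by $U^0T_1$ and does not lie in $M$.

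For large $N$ the vector $t^Nv'$ is also fixed by $U_1$, since $t^{-N}U_1t^N$ shrinks to the identity. The root subgroups of $I_1$ belonging to other components commute with $S_\Psi$ and fix $M$, so they act trivially on $V$. By the Iwahori decomposition, $t^Nv'$ is fixed by $J\cap t^NJt^{-N}$, and the cosets of this subgroup in $J$ are represented by $U^0/U^{2N}$. Therefore
\[
\Theta^Nv'=\sum_{u\in U^0/U^{2N}}ut^Nv'
\]
lies in $V^J\setminus M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
For $F=\bQ_p$, use Theorem \ref{positive} and Proposition \ref{criterion}. Let $F\neq\bQ_p$, and let $M=M(\xi,\theta)$ be supersingular. By Lemma \ref{clifford}, $\cT_\sG(k_\xi)$ is a direct summand of $\cT(M)|_\sG$. Hence $\cI\cT(M)$ is infinite dimensional, whereas $M$ is finite dimensional.
\end{proof}

\subsection{Higher rank}
Suppose that $q=p$ and that $\Psi$ has rank at least two. Choose $b\in\Delta_\Psi$ whose gradient $\beta$ has minimal length. If $a\in\Delta_\Psi\setminus\{b\}$ has gradient $\alpha$, then $\alpha$ and $\beta$ are not proportional, and so
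\[
m_a:=-\langle\beta,\alpha^\vee\rangle\in\{0,1\}.
\]
Let $K$ be the stabilizer of the vertex of $C$ at which $b$ does not vanish. It contains $P_a$ for all $a\neq b$, and $U_b\subset K^+$. Let $\kappa\colon J\to J/P_b^+\cong\bF_p\subset k$ be the projection. It satisfies $\kappa(huh^{-1})=\beta(h)\kappa(u)$ for $h\in H$.

Choose a character $\lambda$ of $H$ extending $\iota^{-1}$. By Proposition \ref{weights}(i), there is an irreducible representation $\sigma$ of $K$ such that $H$ acts on $\sigma^J=kv$ by $\lambda$ and $\tau_av=0$ for all $a\neq b$. The $P_a$-subrepresentation $\sigma_a$ generated by $v$ is a quotient of $\cT_{P_a}(kv)$, which is irreducible by Lemma \ref{finite}(ii). Its parameter $r_a$ is at most $p-2$, because $\tau_av=0$.

The character $\chi=\beta\lambda^{-1}$ is genuine, and $\chi(h_a(x))=x^{-m_a-r_a}$ for $a\neq b$. So we can choose irreducible representations $\rho_a$ of $P_a$, for all $a\in\Delta_\Psi$, with $\rho_a^J=\chi$ and such that
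\begin{itemize}
\item for $a\neq b$, the parameter of $\rho_a$ is $p-1-m_a-r_a$;
\item the parameter of $\rho_b$ is non-zero.
\end{itemize}
The formula
\[
z(uh)=\kappa(u)\,v\otimes1\qquad(u\in J,\ h\in H)
\]
defines a cocycle $z\colon\sB\to kv\otimes\chi$, since $\sB$ acts on this line by $\beta$. Let $z_a\in\rH^1(\sB,\sigma\otimes\rho_a)$ be its image under $\chi\subset\rho_a$.

\begin{lem}\label{cores}
One has $z_b=0$, and $\cor_\sB^{P_a}(z_a)=0$ for $a\neq b$.
\end{lem}

\begin{proof}
The representation $\rho_b\circ\varphi_b$ is $\Sym^r(k^2)$ with $1\le r\le p-1$. A suitable multiple $w$ of its second weight vector satisfies $(u-1)w=\kappa(u)\cdot1$ for $u\in J$, where $1$ is the basis vector of $\chi$. We may take $w$ to be an $H$-eigenvector, and its character is then $\chi\beta^{-1}=\lambda^{-1}$. So $z_b$ is the coboundary of $v\otimes w$.

Let $a\neq b$. We work with coefficients in $\sigma_a\otimes\rho_a$. Let $L$ be the stabilizer of the face of $C$ on which $a$ and $b$ vanish. The group $L^+$ acts trivially on the coefficients and lies in the kernel of $\kappa$, so we may compute modulo $L^+$. Now $P_a/L^+$ is a parabolic subgroup of $L/L^+$, whose root system has basis $\{\alpha,\beta\}$. It has a Levi decomposition $N\rtimes D$, where $N=P_a^+/L^+$ and $D$ is generated by $H$ and the images of $U_{\pm a}$.

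The group $N$ acts trivially on the coefficients. By the inflation--restriction sequence, a class in $\rH^1(N\rtimes D,\sigma_a\otimes\rho_a)$ is zero if its restrictions to $N$ and to $D$ are zero.

The cocycle $z$ vanishes on $U_aH$, whose image is the intersection of $D$ with $\sB/L^+$. Since $D$ acts transitively on $P_a/\sB$, the double coset formula shows that $\cor(z_a)$ restricts to zero on $D$.

Its restriction to $N$ is
\begin{equation}\label{sum}
\sum_{g\in P_a/\sB}g\cdot(\kappa\otimes v\otimes1)\in\Hom(N,k)\otimes\sigma_a\otimes\rho_a .
\end{equation}
The homomorphism $\kappa|_N$ factors through the quotient of $N$ formed by the root groups of $\beta+i\alpha$ with $0\le i\le m_a$. Under $\SL_2(\bF_p)$ this quotient is the trivial representation if $m_a=0$, and the standard one if $m_a=1$. Hence $\kappa|_N$ is a highest weight vector of a copy of $\Sym^{m_a}(k^2)$.

Take the coset representatives $g$ in $\SL_2(\bF_p)$. The coordinates of $g\cdot(\kappa\otimes v\otimes1)$ are then homogeneous polynomials in the first column $(x,y)$ of $g$, of degree
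\[
m_a+r_a+(p-1-m_a-r_a)=p-1 .
\]
The sum of such a polynomial over $\mathbf P^1(\bF_p)$ is the negative of its sum over $\bF_p^2$. This is zero, because $\sum_{x,y}x^iy^j=0$ whenever $i+j<2(p-1)$. So \eqref{sum} vanishes.
\end{proof}

\begin{prop}\label{higher}
If $q=p$ and $\Psi$ has rank at least two, then $G_\Psi$ does not have property {\rm(E)}.
\end{prop}

\begin{proof}
The inclusions $\chi\subset\rho_a$ define a map of genuine representations
\[
\partial\colon X=\cInd_\sB^\sG(\chi)\longrightarrow Y=\bigoplus_{a\in\Delta_\Psi}\cInd_{P_a}^\sG(\rho_a).
\]
It is injective. Indeed, a non-zero element of $X$ is supported on finitely many chambers; choose one of them at maximal gallery distance from $C$. As the affine Weyl group is infinite, this chamber has a panel whose other chambers are all farther from $C$. The image under $\partial$ is non-zero on that panel.

View $z$ as a cocycle with values in $\sigma\otimes X$, and put $Z=\cor_\sB^K(z)\in\rH^1(K,\sigma\otimes X)$. By Lemma \ref{cores} and the transitivity of corestriction, $\partial Z=0$. Choose a non-zero $J$-invariant linear form $\ell$ on $\sigma$. Restricting $Z$ to $J$ and applying $\ell$ gives a class $Z'\in\rH^1(J,X)$ with $\partial Z'=0$.

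We claim that $Z'\neq0$. It comes from the $K$-stable direct summand $\cInd_\sB^K(\chi)$ of $X$, on which $K^+$ acts trivially. Its restriction to $K^+$ is the homomorphism
\[
u\longmapsto\sum_{g\in K/\sB}\kappa(g^{-1}ug)\,\ell(gv)\;g\cdot1 ,
\]
where the vectors $g\cdot1$ are linearly independent. Since $v$ generates $\sigma$, we have $\ell(gv)\neq0$ for some $g$. Since $U_b\subset K^+$, the function $u\mapsto\kappa(g^{-1}ug)$ is non-zero on $K^+$. This proves the claim.

By the long exact cohomology sequence, $Y^J\to(Y/\partial X)^J$ is not surjective. As $Y$ is generated by $Y^J$, property (E) fails.
\end{proof}

\begin{thm}\label{negative}
If $\wt G$ has property {\rm(E)} over some $R$, then condition {\rm(b)} of Theorem \ref{main} holds.
\end{thm}

\begin{proof}
Assume that $\Phi$ is not empty, and let $k$ be an algebraic closure of a residue field of $R$. By Lemma \ref{inherit}, all the groups $G_\Psi$ and their subgroups $P_a$ have property (E) over $k$. Lemma \ref{bigq} gives $q=p$. Proposition \ref{higher} then shows that every $\Psi$ is of type $A_1$, and Proposition \ref{notQp} gives $F=\bQ_p$.
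\end{proof}

\subsection{A simple module killed by $\cT$}
Let $\wt G=G=\SL_3(\bQ_2)$, so that $I=I_1$. The algebra $\cH$ is generated by three elements $\tau_a$, subject to the braid relations and to $\tau_a^2=-\tau_a$. Let $M$ be the one-dimensional module on which the two finite simple roots give the eigenvalue $0$ and the remaining one gives $-1$.

\begin{prop}\label{vanish}
One has $\cT(M)=0$. In particular, $\cH$ is not a direct summand of the $\cH$-module $\bX$.
\end{prop}

\begin{proof}
The space $\bX$ has the chambers as a basis. In $\cT(M)$, the first two eigenvalues identify chambers having the same vertex of the type of $\Lambda=\bZ_2^3$. So $\cT(M)$ is spanned by symbols $[L]$, for the lattices $L\subset\bQ_2^3$ with the same covolume as $\Lambda$. The third eigenvalue imposes the following relations: if $A'/A\cong\bF_2^2$ and the three lattices strictly between $A$ and $A'$ have this covolume, then their symbols add up to zero.

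In particular, let $A$ have index two in $\Lambda$. The map on $A/2A$ sending $0$ to $0$ and $w\neq0$ to $[A+\bZ_2\frac w2]$ is then additive.

Consider the $21$ pairs $(v,\phi)$ of non-zero vectors in $\{0,1\}^3$ with $\phi\cdot v\in\{0,2\}$. Exactly nine of them have $\phi\cdot v=2$. Put
\[
A_\phi=\{w\in\Lambda:\phi\cdot w\in2\bZ_2\},\qquad L(v,\phi)=A_\phi+\bZ_2\tfrac v2 .
\]
For fixed $\phi$, the three vectors $v$ add up to $2u$ with $u\in\Lambda$, and $\phi\cdot u$ is the number of those with $\phi\cdot v=2$. By additivity, $\sum_v[L(v,\phi)]=(\phi\cdot u)[\Lambda]$. Summing over $\phi$ gives $\sum[L(v,\phi)]=9[\Lambda]$. Passing to dual lattices preserves the relations and fixes $\Lambda$, so also $\sum[L(\phi,v)^*]=9[\Lambda]$.

On the other hand,
\[
L(\phi,v)^*=\{w\in\Lambda+\bZ_2\tfrac v2:\phi\cdot w\in2\bZ_2\}.
\]
This is $L(v,\phi)$ if $\phi\cdot v=0$. If $\phi\cdot v=2$, it is the third lattice between $A_\phi$ and $\Lambda+\bZ_2\frac v2$, and its symbol is $[L(v,\phi)]+[\Lambda]$. The two sums therefore differ by $9[\Lambda]=[\Lambda]$. Hence $[\Lambda]=0$, and this vector generates $\cT(M)$.
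\end{proof}

\end{document}
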